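\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Pone}{\mathbb{P}^1}
\DeclareMathOperator{\sgn}{sgn}

\title{A short construction of billiards with singular invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baranzini proved that smooth convex billiards near the circle can have invariant curves of rotation number $1/2$ whose corners accumulate on a given nowhere dense closed set of directions. We give a short, self-contained proof. The invariant curves are written down first, in the space of oriented lines, and the support function of the table is then obtained by a minimization in one variable. The corners are those of $|g|$, for a smooth function $g$ of our choice. The argument works near every table of constant width.
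\end{abstract}

\maketitle

\section{Introduction}

An essential invariant curve of an area preserving twist map is a barrier that no orbit can cross, and it is natural to ask how regular such a barrier must be. Birkhoff \cite{birkhoff} showed that it is always a Lipschitz graph. When the rotation number is rational, corners can occur at hyperbolic periodic points, as they do on the separatrix of the pendulum (see \cite{arnaud_three}). Mather asked whether differentiability can also fail in the absence of periodic points. For work on this harder question we refer to \cite{arnaud_C1,arnaud_C2,avila_fayad,wang}.

Examples are more difficult to find among billiard maps, where only the shape of the table can be chosen. Arnold and Bialy \cite{arnold_bialy} built $C^2$ tables with non-smooth convex caustics. Baranzini \cite{baranzini} built $C^\infty$ tables near the circle with invariant curves whose corners accumulate on a prescribed set. Building on \cite{knill,kepler}, he applies a string construction to two bodies of constant width. The billiard map exchanges their two families of normal lines, and the maximum and the minimum of the corresponding graphs are invariant. He locates the intersections of the graphs using Fourier series. When one body is a disc, he proves transversality by differentiating an explicit parametrization of the table twice.

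Here we give a shorter proof of this result. We keep from \cite{baranzini,kepler} the idea of two exchanged graphs and of their maximum and minimum, as well as the idea of placing a sequence of corners in each gap of the prescribed set. The simplification comes from prescribing the graphs in coordinates that do not depend on the table. Their intersections and their slopes are then known from the start, so there is no transversality to verify. What remains is to produce a table, and the single formula \eqref{eq:F} does this. The only tool is the implicit function theorem, and no result of \cite{baranzini,kepler} is used. Since the circle plays no special role, the theorem extends to all tables of constant width.

The paper is organized as follows. Section \ref{sec:example} illustrates the method on the ellipse, and Section \ref{sec:results} contains the statements. Theorem \ref{thm:periodic} is proved in Section \ref{sec:periodic}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

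\subsection{A motivating example}\label{sec:example}

We identify $\R^2$ with $\mathbb{C}$ and $\Sone$ with $\R/2\pi\mathbb{Z}$. The pair $(\varphi,p)\in\Sone\times\R$ denotes the line $\{x:\langle x,ie^{i\varphi}\rangle=p\}$, oriented by $e^{i\varphi}$.

\begin{ex}
Take the ellipse with foci $\pm\tau$ and major semi-axis $1$. The lines through the foci form the graphs $p=h_\pm'(\varphi)$, where $h_\pm(\varphi)=1\pm\tau\cos\varphi$. Reflection in the ellipse exchanges these graphs and preserves the curves $p=\pm|\tau\sin\varphi|$, which have corners at the major axis. The ellipse can be recovered from $h_\pm$, because its support function is
\[
\sqrt{1-\tau^2\sin^2\psi}
=\min_{|\theta|<\pi/2}\frac{1+\tau\sin\psi\sin\theta}{\cos\theta}
=\min_{|\theta|<\pi/2}\frac{h_+(\psi-\theta)+h_-(\psi+\theta)}{2\cos\theta}.
\]
We shall use the last expression with $\cos\varphi$ replaced, in the definition of $h_\pm$, by a function with many critical points.
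\end{ex}

\subsection{Main result}\label{sec:results}

A \emph{table} is a compact convex set $\Omega\subset\R^2$ whose boundary is $C^\infty$ and has positive curvature. Tables correspond to smooth support functions $h:\Sone\to\R$ with $h+h''>0$, and the boundary point with outer normal $e^{i\psi}$ is
\[
\gamma(\psi)=\big(h(\psi)+ih'(\psi)\big)e^{i\psi}.
\]
A family $\Omega_\tau$, $|\tau|<\tau_0$, is \emph{smooth} if its support function is smooth in $(\tau,\psi)$. A table has \emph{constant width} if $h(\psi)+h(\psi+\pi)$ is constant, that is, if $h'(\psi+\pi)=-h'(\psi)$.

The billiard map $T$ acts on the cylinder $\mathcal C$ of oriented lines meeting the interior of $\Omega$: each line is reflected at the point where it leaves the table. A point of an invariant graph is \emph{singular} if the graph is not differentiable there. We label such a point by its coordinate $\varphi$. Finally, $\Pi:\Sone\to\Pone=\R/\pi\mathbb{Z}$ is the quotient map, and for $\tilde C\subset\Pone$ we write $C=\Pi^{-1}(\tilde C)$.

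\begin{thm}\label{thm:periodic}
Let $\Omega$ be a table of constant width and let $\tilde C\subset\Pone$ be closed and non-empty. There is a smooth family of tables $\Omega_\tau$ with $\Omega_0=\Omega$ such that, for $\tau\neq0$,
\begin{itemize}
\item $\Omega_\tau$ has $T$-invariant graphs $\delta^+_\tau$ and $\delta^-_\tau$ of rotation number $\frac12$, which meet exactly over $C$;
\item the periodic trajectories on $\delta_\tau^\pm$ have period $2$, and their set of directions is exactly $\tilde C$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:main}
Let $\Omega$ be a disc, or any other table of constant width. Let $\tilde C\subset\Pone$ be closed and non-empty, with empty interior. There are a set $S\subset\Sone$ and a smooth family of tables $\Omega_\tau$ with $\Omega_0=\Omega$ such that
\begin{itemize}
\item $S$ is discrete and $\overline S=S\cup C$;
\item the conclusions of Theorem \ref{thm:periodic} hold for the closed set $\Pi(\overline S)$;
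\item for $\tau\ne0$, the singular set of each of $\delta_\tau^\pm$ is exactly $S$, and at every point of $S$ the two one-sided derivatives exist and differ.
\end{itemize}
\end{thm}

The singular points are moreover hyperbolic (Corollary \ref{cor:hyperbolic}).

\begin{rem}
These are Theorems 1 and 2 of \cite{baranzini}, where the second is stated for the disc and trajectories are labelled by the orthogonal direction. Our wording makes two points explicit.

First, the periodic trajectories being prescribed are those on the invariant curves. A table always has others, and already the maximum and the minimum of the width give $2$-periodic trajectories in two directions. Also, $\tilde C$ cannot be empty, since a curve of rotation number $\frac12$ contains a periodic point.

Second, the periodic directions in Theorem \ref{thm:main} include those of $S$ as well as those of $C$. The proof in \cite{baranzini} enlarges $C$ in the same way. For periodic corners this is unavoidable unless the isolated points of $C$ are dense in $C$. In that case Remark \ref{rem:exact} shows that no enlargement is needed.
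\end{rem}

\section{Proof of Theorem \ref{thm:periodic}}\label{sec:periodic}

We first write the reflection law in terms of the support function, as Bialy and Mironov do in \cite{BM_angular} and \cite[Section 2]{BM_annals}. For $|\theta|<\pi/2$, the line that leaves the table at $\gamma(\psi)$ with direction $e^{i(\psi-\theta)}$ is
\begin{equation}\label{eq:Phi}
\Phi(\psi,\theta)=\big(\psi-\theta,\ h'(\psi)\cos\theta+h(\psi)\sin\theta\big).
\end{equation}
By convexity $\Phi$ is a bijection onto $\mathcal C$, and its Jacobian is $(h+h'')\cos\theta>0$. Hence a curve has the same corners in the coordinates $(\varphi,p)$ as in the usual coordinates given by a boundary point and an angle. The reflected line passes through $\gamma(\psi)$ with direction $-e^{i(\psi+\theta)}$. Therefore
\begin{equation}\label{eq:T}
T\big(\Phi(\psi,\theta)\big)=J\big(\Phi(\psi,-\theta)\big),
\end{equation}
where $J(\varphi,p)=(\varphi+\pi,-p)$ reverses the orientation of a line.

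Both theorems follow from the next proposition.

\begin{prop}\label{prop:table}
Let $\Omega$ be a table of constant width with support function $h_0$. Let $g:\Sone\to\R$ be smooth, with zero mean and with $|g(t+\pi)|=|g(t)|$. There is a smooth family of tables $\Omega_\tau$, with $\Omega_0=\Omega$, for which the graphs
\begin{equation}\label{eq:delta}
\delta_\tau^\pm=\big\{\big(\varphi,\ h_0'(\varphi)\pm|\tau g(\varphi)|\big):\varphi\in\Sone\big\}
\end{equation}
are invariant and have rotation number $\frac12$. For $\tau\ne0$, their periodic points are exactly those with $g(\varphi)=0$, and these have period $2$.
\end{prop}

\begin{proof}
\emph{The table.} Let $f:\Sone\to\R$ be a primitive of $g$. Put $h_\pm=h_0\pm\tau f$ and
\begin{equation}\label{eq:F}
F(\psi,\theta)=\frac{h_+(\psi-\theta)+h_-(\psi+\theta)}{2\cos\theta}.
\end{equation}
With $\rho=h_0+h_0''>0$ we have
\begin{equation}\label{eq:jet}
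F(\psi,0)=h_0(\psi),\qquad F_\theta(\psi,0)=-\tau g(\psi),\qquad F_{\theta\theta}(\psi,0)=\rho(\psi).
\end{equation}
Fix a small $\eta>0$ such that $F_{\theta\theta}>0$ for $|\theta|,|\tau|\le\eta$. The inequalities $F_\theta(\psi,-\eta)<0<F_\theta(\psi,\eta)$ hold for all $\psi$ when $\tau=0$, and hence when $\tau$ is small. Then $F(\psi,\cdot)$ has a unique critical point $\al(\psi)$ in $(-\eta,\eta)$, which is smooth in $(\tau,\psi)$ by the implicit function theorem. Since $F_\theta$ increases with $\theta$, \eqref{eq:jet} gives
\begin{equation}\label{eq:sign}
\sgn\al(\psi)=\sgn\big(\tau g(\psi)\big),
\end{equation}
where $\sgn0=0$. Define
\[
h(\psi)=F(\psi,\al(\psi)).
\]
At $\tau=0$ we have $\al=0$ and $h=h_0$. So for small $\tau$ we have $|\al'|<1$ and $h+h''>0$, and $h$ is the support function of a table $\Omega_\tau$.

\emph{Invariance.} At $\theta=\al=\al(\psi)$ we have $F_\theta=0$, and hence $F_\psi=h'$. These two equations read
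\begin{align*}
h_+'(\psi-\al)-h_-'(\psi+\al)&=2h(\psi)\sin\al,\\
h_+'(\psi-\al)+h_-'(\psi+\al)&=2h'(\psi)\cos\al.
\end{align*}
Thus $h_\pm'(\psi\mp\al)=h'(\psi)\cos\al\pm h(\psi)\sin\al$. By \eqref{eq:Phi}, this says that the line $\Phi(\psi,\pm\al)$ lies on the graph of $h_\pm'=h_0'\pm\tau g$.

The maps $\psi\mapsto\psi\pm\al(\psi)$ are increasing diffeomorphisms of $\R$, and by \eqref{eq:sign} they fix the zeros of $g$. So they preserve each component of $\{g\ne0\}$, and $\tau g(\psi\pm\al)$ has the same sign as $\tau g(\psi)$, namely that of $\al$. It follows that $\Phi(\psi,\pm|\al|)\in\delta_\tau^\pm$. Since the first coordinate $\psi\mp|\al(\psi)|$ takes all values,
\[
\delta_\tau^\pm=\big\{\Phi\big(\psi,\pm|\al(\psi)|\big):\psi\in\Sone\big\}.
\]
Now \eqref{eq:T} gives $T(\delta_\tau^\pm)=J(\delta_\tau^\mp)$. This equals $\delta_\tau^\pm$ by \eqref{eq:delta}, because $h_0'(\varphi+\pi)=-h_0'(\varphi)$ and $|g|$ is $\pi$-periodic.

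\emph{Periodic points.} On $\delta^\pm_\tau$, the map $T$ acts on the lifted coordinate $\varphi$ by
\begin{equation}\label{eq:lift}
\psi\mp|\al(\psi)|\ \longmapsto\ \psi\pm|\al(\psi)|+\pi.
\end{equation}
Each step advances $\varphi$ by at least $\pi$ on $\delta_\tau^+$ and by at most $\pi$ on $\delta_\tau^-$, with equality exactly when $\tau g(\varphi)=0$. The zero set of $g$ is non-empty and $\pi$-periodic. It therefore gives orbits of period $2$, and the rotation number is $\frac12$. Conversely, a periodic orbit must then advance by $\pi$ on average, hence by $\pi$ at every step, so $\tau g$ vanishes along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Fix $c\in C$ and let $(a_n,a_n+\ell_n)$ be the components of $[c,c+\pi]\setminus C$. Given a smooth function $\chi:\R\to\R$ vanishing outside $(0,1)$, set
\begin{equation}\label{eq:g}
g(t)=\sum_n e^{-1/\ell_n}\,\chi\Big(\frac{t-a_n}{\ell_n}\Big),\qquad t\in[c,c+\pi].
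\end{equation}
The series converges in every $C^k$ norm, because $e^{-1/\ell}\ell^{-k}\le(k+1)!\,\ell$ and $\sum_n\ell_n\le\pi$. So $g$ is smooth and vanishes to infinite order on $C$, in particular at $c$ and $c+\pi$. The rule $g(t+\pi)=-g(t)$ extends it to a smooth function on $\Sone$ with zero mean. If $\chi>0$ on $(0,1)$, the zero set of $g$ is $C$, and Proposition \ref{prop:table} gives the theorem.
\end{proof}

\begin{rem}
Formula \eqref{eq:F} is a string construction expressed through support functions: the signed distances from $\gamma(\psi)$ to the bodies with support functions $h_+$ and $h_-$ add up to zero. The local principle that two generic normal families of rays are related by a mirror goes back to Levi-Civita (see \cite{periscope}). By \eqref{eq:jet} we have $h=h_0-\tau^2g^2/(2\rho)+O(\tau^3)$. Multiplying $g\not\equiv0$ by positive smooth $\pi$-periodic functions therefore gives an infinite-dimensional set of families.
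\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It suffices to make the function $\chi$ oscillate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{eq:g} take
\[
\chi(x)=e^{-u^2}\sin u,\qquad u=\cot(\pi x),\qquad 0<x<1.
\]
Every derivative of $\chi$ is $e^{-u^2}$ times a polynomial in $u$, $\sin u$ and $\cos u$, so $\chi$ extends smoothly by zero. Its zeros in $(0,1)$ are simple and accumulate at both $0$ and $1$.

Let $S$ be the set of simple zeros of $g$. It is discrete, and the zero set of $g$ is $S\cup C$. The closure of $S$ contains the endpoints of all the components of $\Sone\setminus C$. These endpoints are dense in $C$, because $C$ has empty interior. Hence $\overline S=S\cup C$.

Apply Proposition \ref{prop:table}. By \eqref{eq:delta}, for $\tau\neq0$ the singular points of $\delta_\tau^\pm$ are those of $|g|$. This function is smooth outside $S\cup C$. At a point of $C$ it has derivative zero, and its one-sided derivatives are continuous there because their modulus is $|g'|$. At $s\in S$ its one-sided derivatives are $\pm|g'(s)|\ne0$. So the singular set is exactly $S$.
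\end{proof}

The proof of the main theorem is complete. We end with two complements, the first of which recovers the hyperbolicity proved in \cite{baranzini}.

\begin{cor}\label{cor:hyperbolic}
For $\tau\neq0$, every singular point of $\delta_\tau^\pm$ is a hyperbolic $2$-periodic point.
\end{cor}

\begin{proof}
Let $s$ be a simple zero of $g$, so that $s+\pi$ is one too. Differentiating $F_\theta(\psi,\al(\psi))=0$ at $\psi=s$ and using \eqref{eq:jet}, we find $\al'(s)=\tau g'(s)/\rho(s)\ne0$. On $\delta_\tau^+$, the map \eqref{eq:lift} therefore has right derivative
\[
m(s)=\frac{1+|\al'(s)|}{1-|\al'(s)|}>1
\]
at $s$, and left derivative $1/m(s)$. So the two one-sided tangent vectors of $\delta_\tau^+$ at $s$ are eigenvectors of $dT^2$, with eigenvalues $m(s)m(s+\pi)>1$ and its inverse.
\end{proof}

\begin{rem}\label{rem:exact}
If the isolated points of $C$ are dense in $C$, one can have $\overline S=C$ in Theorem \ref{thm:main}. It is enough to apply Proposition \ref{prop:table} to a function $g$ whose zero set is $C$ and whose isolated zeros are simple.

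If $\tilde C=\{c_1,\dots,c_n\}$, take $g(t)=w(t)\prod_j\sin(t-c_j)$ with $w$ smooth, positive and $\pi$-periodic. For odd $n$ the mean is zero by symmetry. For even $n$ the product is $\pi$-periodic and changes sign, so a suitable $w$ makes the mean zero.

If $C$ is infinite, let $c$ be an accumulation point, and let $U$ be the interval $(c,c+\pi)$ with the accumulation points of $C$ removed. Since $C\cap U$ is locally finite in the open set $U$, it is the zero set of a smooth function $v:U\to\R$ with only simple zeros. Choose smooth functions $\beta_j\ge0$ with compact support in $U$ and no common zero in $U$, and choose $\varepsilon_j>0$ with $\varepsilon_j\|\beta_jv\|_{C^j}\le2^{-j}$. Then $g=\sum_j\varepsilon_j\beta_jv$, extended from $[c,c+\pi]$ by $g(t+\pi)=-g(t)$, is as required.
\end{rem}

\end{document}
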